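\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{A short proof of the convergence rates for the nonlocal porous medium equation with absorption or convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rates of convergence to the Barenblatt profile found by Feo, Huang and Volzone for one-dimensional nonlocal porous medium equations with absorption or convection are recovered by a short and elementary argument. The entropy of the inviscid equation is estimated directly along the viscous approximations, so that no regularised entropy, fractional Sobolev inequality or Moser iteration is needed.
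\end{abstract}

\section{Introduction}

A density $u(y,\tau)$ that flows down the gradient of a pressure $p$ satisfies $u_\tau=(up_y)_y$. In the model of Caffarelli and V\'azquez~\cite{CV1}, long-range effects are taken into account by letting $p$ be a Riesz potential of $u$. On the real line, with $0<s<1/2$, this means
\[
p=Ku:=(-\Delta)^{-s}u=k*u,\qquad k(z)=\frac{\Gamma(1/2-s)}{4^s\sqrt{\pi}\,\Gamma(s)}\,|z|^{2s-1}.
\]
Solutions of finite mass approach a self-similar \emph{Barenblatt profile}~\cite{CV2}, whose explicit form was found in~\cite{BIK}. The sharp rate in one dimension was obtained by the entropy method in~\cite{CHSV}.

Feo, Huang and Volzone~\cite{FHV} extended this analysis to the equation with absorption
\begin{equation}\label{eq:abs}
u_\tau=\big(u(Ku)_y\big)_y-u^r,\qquad r>4-2s,
\end{equation}
and to the equation with convection
\begin{equation}\label{eq:conv}
u_\tau=\big(u(Ku)_y\big)_y-b\,(u^q)_y,\qquad q>3-2s,\quad b\in\R.
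\end{equation}
Their formal computation is short, but the proof for weak solutions, the only one we know of, is much longer. Weak solutions are limits of viscous approximations, and, following~\cite{CHSV}, the viscosity is incorporated in the entropy through a term $\epsilon\int\rho\log\rho$. The minimiser of the new entropy is not explicit. One then needs its smoothness, a uniform bound for it by Moser iteration, new versions of the entropy inequalities, moment estimates, the convergence of the minimal values, and a comparison lemma for a non-Lipschitz differential inequality. A second iteration, based on the Stroock--Varopoulos and fractional Gagliardo--Nirenberg inequalities, is used to bound the solution itself.

In this paper all these steps are removed, by means of three observations.
\begin{enumerate}
\item The entropy need not be regularised. A viscosity $\nu$ adds at most $\nu$ times the mass to the derivative of the \emph{original} entropy, and this error vanishes in the limit at each fixed time.
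\item The uniform bound on the solution can be read off the equation at a maximum point.
\item Absorption and convection lead to the same differential inequality, which becomes \emph{linear} after Young's inequality with a time-dependent weight.
\end{enumerate}
The two entropy inequalities that \cite{FHV} quotes from~\cite{CHSV} are proved here as well. Apart from the standard solvability of the viscous problem, the only result we import is the formula for the Riesz potential of the Barenblatt profile.

Several ingredients are known. The comparison with the profile of the current mass and the Cauchy--Schwarz estimates of the two perturbations come from the formal computation in~\cite{FHV}. The transport proof of Lemma~\ref{lem:eed} is that of~\cite{CHSV}, which follows Ledoux and Popescu~\cite{LP} and, through them, Cordero-Erausquin~\cite{CE}. That viscosity dissipates the Riesz energy is already used in~\cite{CV1}. Lower bounds for the fractional Laplacian at a maximum point go back to~\cite{CC,CoV}, and are applied to the case $s=1/2$ of the present diffusion in~\cite[Section~4]{BLL}. Our contribution is the shorter route from these ingredients to the theorems for weak solutions.

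The preliminary estimates are proved and the main results stated in Section~\ref{sec:basic}. Absorption is treated in Section~\ref{sec:abs} and convection in Section~\ref{sec:conv}. Some extensions are indicated in Section~\ref{sec:end}.

\section{Preliminary estimates and main results}\label{sec:basic}

Throughout, $0<s<1/2$, $\lambda=3-2s$ and $X=L^1(\R,(1+x^2)\mathrm{d}x)\cap L^\infty(\R)$. The initial datum $u_0\in X$ is non-negative, with mass $M_0>0$. The regularised problems for Eq.~\eqref{eq:abs} and Eq.~\eqref{eq:conv} are the cases $(\kappa,b)=(1,0)$ and $\kappa=0$ of
\begin{equation}\label{eq:reg}
u^\epsilon_\tau=\big(u^\epsilon(Ku^\epsilon)_y\big)_y-\kappa(u^\epsilon)^r-b\big((u^\epsilon)^q\big)_y+\epsilon u^\epsilon_{yy},\qquad u^\epsilon(0)=u_0.
\end{equation}
As in~\cite{FHV}, a \emph{weak solution} $u(\tau)$ is a weak* limit of the measures $u^\epsilon(\tau)$ along a sequence $\epsilon\to0$. Uniqueness of the limit will not be needed. Eq.~\eqref{eq:reg} is a semilinear heat equation, and its solution is non-negative and classical for $\tau>0$. More precisely,
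\begin{equation}\label{eq:class}
\begin{gathered}
u^\epsilon,\ u^\epsilon_y,\ u^\epsilon_{yy},\ u^\epsilon_\tau\in C((0,\infty);X),\\
\lim_{\tau\to0}\int(1+y^2)|u^\epsilon(\tau)-u_0|=0,\qquad
\limsup_{\tau\to0}\|u^\epsilon(\tau)\|_\infty\le\|u_0\|_\infty .
\end{gathered}
\end{equation}
The routine construction is recalled in Subsection~\ref{sec:comments}.

We need only elementary facts about $K$. For $f,g\in L^1\cap L^\infty$, the integral $\int fKg$ is the scalar product associated with the norm $\|f\|_{-s}:=\|(-\Delta)^{-s/2}f\|_2$. Since $k$ is integrable on $|z|<1$ and bounded elsewhere,
\begin{equation}\label{eq:Kbound}
\|Kf\|_\infty+\|f\|_{-s}\le C(s)\big(\|f\|_1+\|f\|_\infty\big).
\end{equation}
If also $f',f''\in L^1\cap L^\infty$, integration by parts in $k*f'$ and $k*f''$ gives
\begin{align}
(Kf)'(x)&=\int_0^\infty k'(z)\big[f(x-z)-f(x+z)\big]\dd z,\label{eq:K1}\\
(Kf)''(x)&=\int_0^\infty k''(z)\big[f(x+z)+f(x-z)-2f(x)\big]\dd z.\label{eq:K2}
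\end{align}
Here $k''$ is positive and decreasing on $(0,\infty)$. By mollification, $Kf$ is $C^1$ and \eqref{eq:K1} holds as soon as $f\in L^1\cap L^\infty$ is H\"older continuous with exponent larger than $1-2s$.

In the similarity variables
\begin{equation}\label{eq:sim}
e^{\lambda t}=1+\lambda\tau,\qquad x=e^{-t}y,\qquad \rho^\epsilon(x,t)=e^tu^\epsilon(y,\tau),
\end{equation}
Eq.~\eqref{eq:reg} states that $\rho=\rho^\epsilon$ solves
\begin{equation}\label{eq:rho}
\rho_t=(\rho\,\xi_x)_x-\kappa e^{-\lambda\delta t}\rho^r-be^{-\lambda\theta t}(\rho^q)_x+\nu\rho_{xx},\qquad \xi=K\rho+\frac{x^2}{2},
\end{equation}
where
\[
\delta=\frac{r-1}{\lambda}-1>0,\qquad\theta=\frac q\lambda-1>0,\qquad\nu=\epsilon e^{(\lambda-2)t}.
\]

\begin{prop}[Uniform bounds]\label{prop:bound}
The mass $M_\epsilon(t)=\int\rho^\epsilon(t)$ lies between $M_0$ and a positive constant independent of $\epsilon$ and $t$. It is non-increasing, and
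\[
\|\rho^\epsilon(t)\|_\infty<A:=\|u_0\|_\infty+M_0+1/k''(1)\qquad\text{for all }t\ge0.
\]
\end{prop}

\begin{proof}
Write $\rho=\rho^\epsilon$. We have $M_\epsilon'=-\kappa e^{-\lambda\delta t}\int\rho^r\le0$. By \eqref{eq:class}, $\|\rho(t)\|_\infty$ is continuous for $t>0$ and less than $A$ for small $t$. Suppose that it reaches $A$ for the first time at $t_0$. As $\rho(\cdot,t_0)$ vanishes at infinity, $\rho(x_0,t_0)=A$ for some $x_0$. At this point $\rho_t\ge0$, $\rho_x=0$ and $\rho_{xx}\le0$. Moreover the bracket in \eqref{eq:K2} is non-positive, so
\[
(K\rho)_{xx}\le k''(1)\int_0^1\big[\rho(x_0+z)+\rho(x_0-z)-2A\big]\dd z\le k''(1)(M_0-2A)\le-2 .
\]
Eq.~\eqref{eq:rho} then gives $\rho_t\le A\big((K\rho)_{xx}+1\big)<0$, a contradiction. Finally, the mass is constant if $\kappa=0$, and otherwise it is bounded below because $M_\epsilon'\ge-A^{r-1}e^{-\lambda\delta t}M_\epsilon$.
\end{proof}

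The Barenblatt profile of mass $M$ is
\[
\rho_M(x)=\frac{1}{\Gamma(\lambda)}(R^2-x^2)_+^{1-s},
\]
where $R$, a constant multiple of $M^{1/\lambda}$, is fixed by $\int\rho_M=M$. The function $\xi_M=K\rho_M+x^2/2$ satisfies
\begin{equation}\label{eq:obstacle}
\xi_M=c_M:=\frac{R^2}{2(1-2s)}\quad\text{on }[-R,R],\qquad \xi_M\ge c_M\quad\text{on }\R.
\end{equation}
The equality is an explicit integral, see \cite[Lemma~4.1]{BIK} and~\cite{Getoor}. The inequality follows from it, because $\xi_M$ is $C^1$ on $\R$ and convex on each of the half-lines $\pm x>R$.

For non-negative $f\in X$ of mass $M$, the entropy and the relative entropy are
\[
H[f]=\frac12\|f\|_{-s}^2+\frac12\int x^2f,\qquad H[f|\rho_M]=H[f]-h(M),\qquad h(M):=H[\rho_M].
\]
The next two lemmas bound the relative entropy from below and from above.

\begin{lem}[Coercivity of the entropy]\label{lem:coer}
If $f\in X$ is non-negative with mass $M>0$, then $\|f-\rho_M\|_{-s}^2\le2H[f|\rho_M]$. Moreover, $h$ is $C^1$ and $h'(M)=c_M$.
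\end{lem}

\begin{proof}
For non-negative $f\in X$ of any mass $m$, expanding the square and using \eqref{eq:obstacle},
\[
H[f]-h(M)=\frac12\|f-\rho_M\|_{-s}^2+\int\xi_M(f-\rho_M)\ge\frac12\|f-\rho_M\|_{-s}^2+c_M(m-M).
\]
The case $m=M$ is the first claim. The choice $f=\rho_m$ gives $h(m)\ge h(M)+c_M(m-M)$ for all $m>0$. By scaling, $h(m)=h(1)m^{1+2/\lambda}$ is $C^1$, so $h'(M)=c_M$.
\end{proof}

\begin{lem}[Entropy--entropy dissipation inequality]\label{lem:eed}
If $f$ is non-negative with mass $M>0$ and $f,f'\in X$, then
\[
2H[f|\rho_M]\le I[f]:=\int f\,\big|(Kf)'+x\big|^2 .
\]
\end{lem}

\begin{proof}
Define $T:\R\to[-R,R]$ by $\int_{-R}^{T(x)}\rho_M=\int_{-\infty}^xf$. This map is non-decreasing and carries the measure $f\,\mathrm{d}x$ to $\rho_M\,\mathrm{d}x$. Put $v(x)=T(x)-x$, so that $\int fv^2<\infty$. Since $k$ is convex on $[0,\infty)$, with $k(0)=+\infty$,
\[
k\big(T(x)-T(z)\big)\ge k(x-z)+k'(x-z)\big(v(x)-v(z)\big)\qquad\text{for }x>z.
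\]
Integrate against $f(x)f(z)$ over $\{x-z>\eta\}$, where $\eta>0$. As $k$ is positive and even, and $k'$ is odd, we obtain
\[
\frac12\|\rho_M\|_{-s}^2\ge\iint_{x-z>\eta}k(x-z)f(x)f(z)\dd z\dd x+\int f(x)v(x)\int_{|x-z|>\eta}k'(x-z)f(z)\dd z\dd x.
\]
By \eqref{eq:K1}, the last inner integral differs from $(Kf)'(x)$ by at most $C\|f'\|_\infty\eta^{2s}$. Let $\eta\to0$ and add the identity $\frac12\int x^2\rho_M=\frac12\int(x+v)^2f$. The result is
\[
H[\rho_M]\ge H[f]+\int f\Big(v\,\big((Kf)'+x\big)+\frac{v^2}{2}\Big)\ge H[f]-\frac12I[f].\qedhere
\]
\end{proof}

We can now state the main results, which are Theorems~2.9 and~2.10 of~\cite{FHV}. Let $u_M(y,\tau)=e^{-t}\rho_M(e^{-t}y)$ be the profile in the original variables, and let $\rho$ correspond to $u$ through \eqref{eq:sim}. In the original variables the entropy takes the form
\begin{equation}\label{eq:Htau}
H_\tau[u]:=\frac12\|u\|_{-s}^2+\frac{1}{2(1+\lambda\tau)}\int y^2u=(1+\lambda\tau)^{-\frac{1-2s}{\lambda}}H[\rho],
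\end{equation}
and we write $H_\tau[u|u_M]=H_\tau[u]-H_\tau[u_M]$.

\begin{thm}[Convergence rate with absorption]\label{thm:abs}
Let $0<s<1/2$ and $r>4-2s$. Let $u$ be a weak solution of Eq.~\eqref{eq:abs} with non-negative datum $u_0\in X$, and let $M(\tau)=\int u(\tau)$. Then, for all $\tau>0$,
\[
\frac12\big\|(-\Delta)^{-s/2}\big(u(\tau)-u_{M(\tau)}\big)\big\|_2^2\le H_\tau[u(\tau)|u_{M(\tau)}]\le C(1+|\log\tau|)^2(1+\lambda\tau)^{-\frac{1-2s}{\lambda}-2\min(\frac1\lambda,\delta)},
\]
where $C$ depends only on $r$, $s$, $M_0$, $\|u_0\|_\infty$ and $H[u_0|\rho_{M_0}]$.
\end{thm}

\begin{thm}[Convergence rate with convection]\label{thm:conv}
Let $0<s<1/2$ and $q>3-2s$. Let $u$ be a weak solution of Eq.~\eqref{eq:conv} with non-negative datum $u_0\in X$. Then, for all $\tau>0$,
\[
\frac12\big\|(-\Delta)^{-s/2}\big(u(\tau)-u_{M_0}\big)\big\|_2^2\le H_\tau[u(\tau)|u_{M_0}]\le C(1+|\log\tau|)^2(1+\lambda\tau)^{-\frac{1-2s}{\lambda}-2\min(\frac1\lambda,\theta)},
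\]
where $C$ depends only on $q$, $b$, $s$, $M_0$, $\|u_0\|_\infty$ and $H[u_0|\rho_{M_0}]$.
\end{thm}

\begin{remark}
In~\cite{FHV}, $b$ is normalised to $1$ and the middle quantity is denoted by $H[u(\tau)|u_M]$. There too it is the relative entropy in similarity variables, transformed back by \eqref{eq:sim}. We display the subscript because the weight $(1+\lambda\tau)^{-1}$ in \eqref{eq:Htau} cannot be dropped. Without it, the average of the relative entropies of the two solutions $u(\cdot\pm1,\tau)$ would exceed that of $u$ by $M(\tau)/2$, and the three could not all tend to zero.
\end{remark}

\section{Nonlocal diffusion with absorption}\label{sec:abs}

We first take $(\kappa,b)=(1,0)$ and set $a=\lambda\delta$. The relative entropy is estimated for the regularised solutions, and the estimate is then carried over to their limits.

\subsection{Entropy decay for the regularised solutions}

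Although $\rho_M$ is not a steady state when $\epsilon>0$, we compare $\rho^\epsilon$ with it directly.

\begin{prop}[Decay up to a viscous error]\label{prop:decay}
There is a constant $C$, with the same dependence as in Theorem~\ref{thm:abs}, such that for all $\epsilon>0$ and $t\ge0$
\begin{equation}\label{eq:decayeps}
H[\rho^\epsilon(t)|\rho_{M_\epsilon(t)}]\le C(1+t)^2e^{-2\min(1,a)t}+\epsilon M_0\tau .
\end{equation}
\end{prop}

\begin{proof}
Write $\rho=\rho^\epsilon(t)$, $M=M_\epsilon(t)$, $E=H[\rho|\rho_M]$ and $I=I[\rho]$. By Lemmas~\ref{lem:coer} and~\ref{lem:eed},
\begin{equation}\label{eq:chain}
\|\rho-\rho_M\|_{-s}^2\le2E\le I.
\end{equation}
By \eqref{eq:class}, $E$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. Since $h'(M)=c_M$, its derivative is found by multiplying Eq.~\eqref{eq:rho} by $\xi-c_M$ and integrating:\footnote{All the integrations by parts are justified by \eqref{eq:class}, except $\int\frac{x^2}{2}(x\rho)_x=-\int x^2\rho$. This contribution is obtained directly, by differentiating the exponential in $\frac12\int x^2\rho=\frac12e^{-2t}\int y^2u^\epsilon$.}
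\[
E'=-I+e^{-at}\int\rho^r(c_M-\xi)+\nu\int\xi\rho_{xx}.
\]
For the viscous term we have
\begin{equation}\label{eq:visc}
\int\xi\rho_{xx}=-\int\rho_xK\rho_x-\int x\rho_x=-\|\rho_x\|_{-s}^2+M\le M_0 .
\end{equation}
For the absorption term, $c_M\le\xi_M$, the Cauchy--Schwarz inequality and \eqref{eq:chain} give
\[
\int\rho^r(c_M-\xi)\le\int\rho^rK(\rho_M-\rho)\le\|\rho^r\|_{-s}\sqrt I\le B\sqrt I,
\]
where $B=C(s)(A^{r-1}M_0+A^r)$, by \eqref{eq:Kbound} and Proposition~\ref{prop:bound}. Hence
\begin{equation}\label{eq:key}
E'\le-I+Be^{-at}\sqrt I+\nu M_0 .
\end{equation}

Now apply Young's inequality in the form
\[
Be^{-at}\sqrt I\le\frac{I}{2(1+t)}+\frac{B^2}{2}(1+t)e^{-2at}.
\]
The total coefficient of $I$ remains negative, so $I\ge2E$ yields the linear inequality
\[
E'+\Big(2-\frac1{1+t}\Big)E\le\frac{B^2}{2}(1+t)e^{-2at}+\nu M_0 .
\]
Recalling that $\nu e^{2t}=\epsilon e^{\lambda t}=\epsilon\,\mathrm{d}\tau/\mathrm{d}t$, we deduce
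\[
\frac{\mathrm{d}}{\mathrm{d}t}\,\frac{e^{2t}E}{1+t}\le\frac{B^2}{2}e^{2(1-a)t}+\epsilon M_0\frac{\mathrm{d}\tau}{\mathrm{d}t}.
\]
Integrate, and use $\int_0^te^{2(1-a)\sigma}\dd\sigma\le te^{2t-2\min(1,a)t}$ and $(1+t)e^{-2t}\le1$. This gives \eqref{eq:decayeps} with $C=H[u_0|\rho_{M_0}]+B^2/2$.
\end{proof}

\subsection{Entropy decay for weak solutions}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
Fix $t$, and let $\epsilon\to0$ along the sequence defining $u$, so that $\rho^\epsilon(t)\to\rho(t)$ weakly*. By \eqref{eq:decayeps} and $h(M_\epsilon(t))\le h(M_0)$, the entropies $H[\rho^\epsilon(t)]$ are bounded, and hence so are the second moments. The convergence therefore holds against all bounded continuous functions. In particular $M_\epsilon(t)\to M:=\int\rho(t)$ and $h(M_\epsilon(t))\to h(M)$. Together with Proposition~\ref{prop:bound}, this also shows that $\rho(t)\in X$ and $M>0$.

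The functions $k(x-z)$ and $x^2$ are increasing limits of non-negative bounded continuous functions, so $H[\rho(t)]\le\liminf H[\rho^\epsilon(t)]$. Lemma~\ref{lem:coer} and \eqref{eq:decayeps} now give
\begin{equation}\label{eq:decay}
\frac12\|\rho(t)-\rho_M\|_{-s}^2\le H[\rho(t)|\rho_M]\le C(1+t)^2e^{-2\min(1,a)t}.
\end{equation}
On returning to the original variables, the first two terms are multiplied by $(1+\lambda\tau)^{-(1-2s)/\lambda}$, as in \eqref{eq:Htau}. Since $e^t=(1+\lambda\tau)^{1/\lambda}$ and $t\le1+|\log\tau|$, the theorem follows.
\end{proof}

\subsection{Comments on the regularised problem}\label{sec:comments}

The classical solvability of Eq.~\eqref{eq:reg} is part of the setting of~\cite{FHV}. For completeness we recall, for both equations, how \eqref{eq:class} follows from the usual semigroup argument at fixed $\epsilon$ (compare \cite[Section~5]{BIK}).

Write the equation as $u_\tau-\epsilon u_{yy}=F(u)_y+g(u)$, with the powers extended as odd functions. These are $C^2$ because $q,r>2$. Let $X^0=X$, and for non-integer $\gamma>0$ let $X^\gamma$ be defined like the H\"older space $C^\gamma$, with the norm of $X$ in place of the supremum norm. For small $\tau$ and $\gamma'\ge\gamma$, the heat semigroup maps $X^\gamma$ to $X^{\gamma'}$ with norm $O(\tau^{-(\gamma'-\gamma)/2})$. With $\alpha=1-s$, formula \eqref{eq:K1} gives $\|f_1(Kf_2)'\|_X\le C\|f_1\|_X\|f_2\|_{X^\alpha}$. Duhamel's formula is therefore a contraction on a ball for the norm
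\[
\sup_{0<\tau<\tau_0}\big(\|u(\tau)\|_X+\tau^{\alpha/2}\|u(\tau)\|_{X^\alpha}\big),
\]
where $\tau_0$ depends on the datum only through $\|u_0\|_X$. The fixed point satisfies $\|u(\tau)-e^{\epsilon\tau\Delta}u_0\|_X=O(\tau^{s/2})$, which gives the second line of \eqref{eq:class}.

For $\gamma<2$, the maps $F$ and $g$ send bounded sets of $X^{\gamma+\alpha}$ to bounded sets of $X^\gamma$. Duhamel's formula, restarted at positive times, thus improves $X^{\gamma+\alpha}$ to $X^{\gamma'}$ for any $\gamma'<\gamma+1$. After finitely many steps $u$ is locally bounded in some $X^\gamma$ with $\gamma>2$. Then $u_\tau$ is locally bounded in $X$, and interpolation gives the first line of \eqref{eq:class}. The integral of the negative part of $u$ is non-increasing, since $F(u)$ vanishes where $u$ does and $ug(u)\le0$; hence $u\ge0$. The solution is global, because Proposition~\ref{prop:bound} and \eqref{eq:decayeps} (see Section~\ref{sec:conv} for convection) hold on any interval of existence and bound $\|u\|_X$ on bounded time intervals.

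Finally, for $\varphi\in C_c^\infty(\R)$, symmetrisation gives $|\int\varphi'u^\epsilon(Ku^\epsilon)_y|\le\|\varphi''\|_\infty\|u^\epsilon\|_{-s}^2$. The functions $\tau\mapsto\int\varphi u^\epsilon(\tau)$ are therefore Lipschitz, uniformly in $\epsilon\le1$. So limit points exist, and weak* convergence in space and time implies the convergence at every time used above.

\section{Nonlocal diffusion with convection}\label{sec:conv}

We now take $\kappa=0$ and set $a=\lambda\theta$. The mass is conserved, and only the estimate of the perturbation changes.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $\rho=\rho^\epsilon(t)$, $E=H[\rho|\rho_{M_0}]$ and $I=I[\rho]$. Multiplying Eq.~\eqref{eq:rho} by $\xi$ and integrating by parts, we find
\[
E'=-I+be^{-at}\int\rho^q\xi_x+\nu\int\xi\rho_{xx}.
\]
By the Cauchy--Schwarz inequality and Proposition~\ref{prop:bound},
\[
\Big|b\int\rho^q\xi_x\Big|\le|b|\Big(\int\rho^{2q-1}\Big)^{1/2}\sqrt I\le B\sqrt I,\qquad B=|b|A^{q-1}\sqrt{M_0}.
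\]
Together with \eqref{eq:visc}, this gives \eqref{eq:key} again. The derivation of \eqref{eq:decayeps} from \eqref{eq:key} used only $I\ge2E$, and the passage to the limit in Subsection~\ref{sec:limit} applies without change, with $M=M_0$.
\end{proof}

\section{Conclusion and extensions}\label{sec:end}

Both theorems have been reduced to the single inequality \eqref{eq:key}, in which the viscosity is only an additive error. Its precise form is immaterial: \eqref{eq:decay} follows for any viscosities $\nu(t)>0$ that tend to zero locally uniformly. This includes the constant viscosity in similarity variables used in the proofs of~\cite{FHV}.

The power laws are not essential either. The estimates apply equally to a $C^2$ absorption rate between $0$ and $Cu^r$, or to a $C^2$ flux bounded in modulus by $Cu^q$. Generalisations of this kind are discussed formally in \cite[Section~5]{FHV}. The two perturbations may also be present together, in which case \eqref{eq:key} holds with $a=\lambda\min(\delta,\theta)$.

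The restriction to one dimension comes from Lemma~\ref{lem:eed}, where the monotonicity of $T$ keeps $x-z$ and $T(x)-T(z)$ on the same side of the singularity of $k$. We do not address the corresponding inequality in higher dimensions, nor the regimes $r\le4-2s$ and $q\le3-2s$, where the perturbations no longer decay in similarity variables.

\begin{thebibliography}{99}

\bibitem{BLL} C.~Bertucci, J.-M.~Lasry and P.-L.~Lions. A spectral dominance approach to large random matrices: part II. arXiv:2402.16376, 2024.

\bibitem{BIK} P.~Biler, C.~Imbert and G.~Karch. The nonlocal porous medium equation: Barenblatt profiles and other weak solutions. \emph{Arch. Ration. Mech. Anal.}, 215:497--529, 2015. Numbering as in arXiv:1302.7219.

\bibitem{CV1} L.~Caffarelli and J.~L.~V\'azquez. Nonlinear porous medium flow with fractional potential pressure. \emph{Arch. Ration. Mech. Anal.}, 202:537--565, 2011.

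\bibitem{CV2} L.~Caffarelli and J.~L.~V\'azquez. Asymptotic behaviour of a porous medium equation with fractional diffusion. \emph{Discrete Contin. Dyn. Syst.}, 29:1393--1404, 2011.

\bibitem{CHSV} J.~A.~Carrillo, Y.~Huang, M.~C.~Santos and J.~L.~V\'azquez. Exponential convergence towards stationary states for the 1D porous medium equation with fractional pressure. \emph{J. Differential Equations}, 258:736--763, 2015.

\bibitem{CoV} P.~Constantin and V.~Vicol. Nonlinear maximum principles for dissipative linear nonlocal operators and applications. \emph{Geom. Funct. Anal.}, 22:1289--1321, 2012.

\bibitem{CE} D.~Cordero-Erausquin. Some applications of mass transport to Gaussian-type inequalities. \emph{Arch. Ration. Mech. Anal.}, 161:257--269, 2002.

\bibitem{CC} A.~C\'ordoba and D.~C\'ordoba. A maximum principle applied to quasi-geostrophic equations. \emph{Comm. Math. Phys.}, 249:511--528, 2004.

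\bibitem{FHV} F.~Feo, Y.~Huang and B.~Volzone. Long-time asymptotics for nonlocal porous medium equation with absorption or convection. arXiv:1803.01697, 2018.

\bibitem{Getoor} R.~K.~Getoor. First passage times for symmetric stable processes in space. \emph{Trans. Amer. Math. Soc.}, 101:75--90, 1961.

\bibitem{LP} M.~Ledoux and I.~Popescu. Mass transportation proofs of free functional inequalities, and free Poincar\'e inequalities. \emph{J. Funct. Anal.}, 257:1175--1221, 2009.

\end{thebibliography}
\end{document}
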